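\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Meff}{\MM^{\frac{1}{r},\bfm,\mathrm{eff}}_{g,n}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title{Effective $r$-spin structures without degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

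\begin{document}

\begin{abstract}
We give a short proof of Polishchuk's theorem that the moduli stack of
pointed curves with an effective $r$-spin structure $D$ is smooth of
dimension $2g-2+\deg D+n$ and has a point with $h^0(D)=1$. The tangent space
estimate is reduced to one residue. The required point is obtained from an
explicit cyclic cover of an elliptic curve or of the projective line. Only
smooth curves are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $g\ge 1$, $r\ge 2$ and $n,d,m_1,\ldots,m_n\ge 0$ be integers with
$$rd+m_1+\ldots+m_n=2g-2,$$
and put $\bfm=(m_1,\ldots,m_n)$. Let $C$ be a curve of genus $g$ with
distinct marked points $p_1,\ldots,p_n$. An {\it effective $r$-spin
structure} on it is an effective divisor $D$ of degree $d$ for which
\begin{equation}\label{Feq}
F=rD+m_1p_1+\ldots+m_np_n
\end{equation}
is a canonical divisor. Here $D$ may have multiple points and may contain
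marked points. The collections $(C,D,p_1,\ldots,p_n)$ form a stack $\Meff$,
whose definition is recalled in section \ref{dimsec}.

The aim of this note is a short proof of the following result of Polishchuk
\cite[Theorem 1.1]{P}.

\begin{thm}\label{mainthm}
(a) $\Meff$ is a smooth stack of pure dimension $2g-2+d+n$.

\noindent
(b) Some point $(C,D,p_1,\ldots,p_n)$ of $\Meff$ satisfies $h^0(D)=1$.
\end{thm}

Part (a) is proved in section \ref{dimsec} and part (b) in section
\ref{coversec}. In both parts we let the marked points collide and keep the
curve smooth. For (a) we follow the plan of \cite{P}, bounding the dimension
from below and the tangent space from above. The first bound is obtained as
in \cite{P}. For the second we use only the classical Schiffer variations,
at points away from $F$, and this takes a single residue. For (b) we write
down an example in which all the marked points coincide, and then separate
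them using the dimension formula. The main example is the cover $y^g=\phi$
of an elliptic curve, where $\dv\phi=(g-1)(P-Q)$ and $P-Q$ has order $g-1$.

In \cite{P} the tangent space is computed by means of Atiyah algebras, and
part (b) takes three further steps. One solves a system of residue equations
on $\mathbb{P}^1$, glues nodal curves out of the solutions, and smooths them
with the help of a second dimension theorem, for forms with poles. None of
this is needed here.

For $d=0$, part (a) amounts to the smoothness of the strata of holomorphic
$1$-forms, which goes back to Veech \cite{V}. Later treatments include
\cite{BCGGM} and Mondello's \cite[Proposition 2.8]{M}, where the zeroes are
allowed to collide. Holmes and Schmitt \cite{HS} study the differential of
the Abel--Jacobi section through its Serre dual. Our Proposition
\ref{tangentprop} is a pared-down calculation of the same kind.

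Another route to (b) is to break up a zero of order $2g-2$, as Kontsevich
and Zorich do in \cite{KZ}, and to apply Bullock's theorem
\cite[Theorem 2.1]{B} on the gap sequence of a general point $p$ with
$(2g-2)p$ canonical. Bullock's proof is an induction on the genus that
constructs and smooths limit linear series. We borrow the idea of breaking
up a zero, and replace his theorem by the example of Lemma \ref{coverlem}.
We know no earlier source for this example, but its ingredients have
precedents. Torsion of order $g-1$ appears on the elliptic tail in Bullock's
degeneration, and he uses cyclic covers to produce other gap sequences
\cite[section 3]{B}. Reading off gaps from the eigenspaces of a cyclic group
is standard (see \cite{MP}). Covers of an elliptic curve of degree and genus
$g$ serve as explicit Brill--Noether general curves in the work of Farkas
and Tarasca \cite{FT}, who follow Treibich. No result of the papers just
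mentioned is used in our proof.

\medskip
\noindent
{\it Conventions}. The ground field is $\C$. Curves are smooth, connected
and projective. Local statements about stacks refer to \'etale charts. By
GAGA, first-order deformations of curves and line bundles may be described
in analytic coordinates.

\section{Dimension estimates}\label{dimsec}

Assume for now that $g\ge 2$. Let $\CC\to\MM_g$ be the universal curve, let
$\CC^{(d)}$ and $\CC^n$ be its symmetric and cartesian powers over $\MM_g$,
and put
$$\XX=\CC^{(d)}\times_{\MM_g}\CC^n.$$
This is a smooth Deligne--Mumford stack of dimension $3g-3+d+n$. Its points
are the collections $x=(C,D,p_1,\ldots,p_n)$ with $D$ effective of degree $d$
and the $p_i$ {\it not necessarily distinct}. Let $\JJ\to\MM_g$ be the
relative Jacobian of degree $0$. With $F$ as in \eqref{Feq}, consider the
morphism
$$\nu:\XX\to\JJ,\qquad x\mapsto (C,\om_C(-F)),$$
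and let $\ZZ_{\bfm}\subset\XX$ be the scheme-theoretic preimage of the zero
section. In other words, $\ZZ_{\bfm}$ is the closed substack on which
$\OO_C(F)$ and $\om_C$ agree in the relative Picard group. The stack $\Meff$,
as defined in \cite[section 2]{P}, is the open substack of $\ZZ_{\bfm}$ where
the $p_i$ are distinct.

We begin with the lower bound from \cite{P}.

\begin{lem}\label{lowerlem}
At each of its points, $\ZZ_{\bfm}$ has codimension at most $g-1$ in $\XX$.
\end{lem}

\begin{proof}
A line bundle of degree $0$ is trivial if and only if it has a nonzero
section. So, as a set, $\ZZ_{\bfm}$ is the locus where the restriction map
$$H^0(C,\om_C)\to H^0(C,\om_C|_F)$$
is not injective. This is a map of vector bundles on $\XX$, of ranks $g$ and
$2g-2$. At a point $x\in\ZZ_{\bfm}$ its kernel is a line, so its rank is
$g-1$. Near $x$, row and column operations bring its matrix to the form
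$\left(\begin{smallmatrix} I_{g-1}&0\\ 0&v\end{smallmatrix}\right)$, where
$v$ is a column of $g-1$ functions. The locus in question is then $\{v=0\}$.
\end{proof}

\begin{prop}\label{tangentprop}
For every $x\in\ZZ_{\bfm}$ the subspace $T_x\ZZ_{\bfm}\subset T_x\XX$ has
codimension at least $g-1$.
\end{prop}

\begin{proof}
Let $x=(C,D,p_1,\ldots,p_n)$, and let $\alpha$ be a $1$-form on $C$ with
divisor $F$. The zero section splits $T_{\nu(x)}\JJ$ as
$T_C\MM_g\oplus H^1(C,\OO_C)$. Hence $T_x\ZZ_{\bfm}$ is the kernel of the
second component of $d\nu$, which is a linear map
$$\delta:T_x\XX\to H^1(C,\OO_C).$$
Explicitly, a deformation of $x$ over $S=\Spec\C[\eps]/(\eps^2)$ deforms the
trivial bundle $\om_C(-F)$ to a bundle with transition functions
$1+\eps u_{ij}$, and $\delta$ sends it to the class of the cocycle
$(u_{ij})$. By Serre duality, it suffices to show that any
$\eta\in H^0(C,\om_C)$ annihilating the image of $\delta$ is a constant
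multiple of $\alpha$. Write $\eta=h\alpha$ with $h$ a rational function.

Let $a\in C$ be any point outside $D$ and different from the $p_i$. Choose a
small disc $U$ around $a$ that misses $D$ and the $p_i$, with a coordinate
$z$ such that $z(a)=0$ and $\alpha=dz$. Glue $(C\setminus\{a\})\times S$ to a
copy of $U\times S$, with coordinate $w$, by the rule
$$w=z+\eps/z,$$
keeping $D$ and the $p_i$ constant in the first chart. This is the Schiffer
variation at $a$. The deformed bundle $\om_C(-F)$ is generated by $\alpha$ on
the first chart and by $dw$ on the second. On the overlap,
$$dw=(1-\eps z^{-2})\,\alpha.$$
So the image of $\delta$ contains the class of the cocycle $z^{-2}$ on
$U\setminus\{a\}$. Pairing this class with $\eta$ gives
$$0=\Res_{a}\bigl(z^{-2}h\,dz\bigr)=\frac{dh}{dz}(a).$$
Thus $dh$ vanishes at all but finitely many points of $C$, and $h$ is
constant.
\end{proof}

\begin{cor}\label{smoothcor}
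The stack $\ZZ_{\bfm}$ is smooth of dimension $2g-2+d+n$ at each of its
points.
\end{cor}

\begin{proof}
We have $\dim\XX-(g-1)=2g-2+d+n$. So the two estimates give
$\dim T_x\ZZ_{\bfm}\le 2g-2+d+n\le\dim_x\ZZ_{\bfm}$ for every
$x\in\ZZ_{\bfm}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(a)]
For $g\ge 2$ the stack $\Meff$ is open in $\ZZ_{\bfm}$, and Corollary
\ref{smoothcor} applies. For $g=1$ we have $d=0$ and $\bfm=0$. The relative
canonical bundle of a family of genus $1$ curves comes from the base, so the
defining condition always holds. Hence $\Meff=\MM_{1,n}$, which is smooth of
dimension $n$ (an Artin stack when $n=0$).
\end{proof}

\section{Covering argument}\label{coversec}

\subsection{Construction of examples with one marked point}

We first treat the situation in which all the marked points coincide.

\begin{prop}\label{exampleprop}
Let $g\ge 2$ and $m=m_1+\ldots+m_n$. There are a curve $C$ of genus $g$, a
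point $p\in C$ and an effective divisor $D$ of degree $d$ such that $rD+mp$
is canonical and $h^0(D)=1$.
\end{prop}

The main case rests on the following lemma.

\begin{lem}\label{coverlem}
For every $g\ge 3$ there are a curve $C$ of genus $g$ and a point $p\in C$
such that $(2g-2)p$ is canonical and $h^0((g-2)p)=1$.
\end{lem}

\begin{proof}
On an elliptic curve $E$ choose points $P,Q$ such that $P-Q$ has order
exactly $g-1$ in $\Pic^0(E)$. They are distinct because $g\ge 3$. Let $\phi$
be a rational function on $E$ with divisor $(g-1)(P-Q)$, and let
$\pi:C\to E$ be the smooth projective model of
$$y^g=\phi.$$
Since $g-1$ is prime to $g$, this is a connected cyclic cover of degree $g$,
totally ramified over $P$ and $Q$ and unramified elsewhere. Let $p$ and $q$
be the points over $P$ and $Q$, and let $\theta$ be a nonzero holomorphic
$1$-form on $E$. Then
$$\dv(\pi^*\theta)=(g-1)(p+q),\qquad \dv(y)=(g-1)(p-q).$$
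So the form $y\,\pi^*\theta$ has divisor $(2g-2)p$. In particular, $C$ has
genus $g$.

The Galois group fixes $p$, so it acts on $H^0(C,\OO_C((g-2)p))$. As the
group is finite cyclic, this space is spanned by eigenfunctions. Suppose that
an eigenfunction $f$ in it is not constant. Its polar divisor is $kp$ with
$1\le k\le g-2$. Its divisor of zeroes is Galois-invariant, has degree $k<g$
and misses $p$. Every orbit other than $\{p\}$ and $\{q\}$ has $g$ points,
so this divisor is $kq$. The invariant function $f^g$ therefore descends to
a function on $E$ with divisor $k(Q-P)$. This is impossible, since $P-Q$ has
order $g-1>k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exampleprop}]
Suppose that $r\ge 3$ and $d\ge 1$. Then $2d<rd\le 2g-2$, so $d\le g-2$ and
$g\ge 3$. Take $(C,p)$ from Lemma \ref{coverlem} and put $D=dp$. Then
$rD+mp=(2g-2)p$ is canonical and $h^0(D)=1$.

Otherwise $r=2$ or $d=0$, so that $rD=2D$ for any effective $D$ of degree
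$d$, and $m=2g-2-2d$. Take the hyperelliptic curve
$y^2=\prod_{j=1}^{2g+1}(t-j)$. Let $p$ be its point at infinity and $D$ the
sum of the points $(t,y)=(j,0)$ for $1\le j\le d$. The form
$\prod_{j=1}^d(t-j)\,dt/y$ has divisor $2D+mp$. The holomorphic forms are
$R(t)\,dt/y$, with $R$ a polynomial of degree at most $g-1$. Such a form
vanishes on $D$ exactly when $R$ vanishes at $1,\ldots,d$. As $d\le g-1$,
we get $h^0(\om_C(-D))=g-d$, and $h^0(D)=1$ by Riemann--Roch.
\end{proof}

\begin{rem}
In Lemma \ref{coverlem} the function $1/y$ has polar divisor $(g-1)p$. By
Riemann--Roch, the gaps at $p$ are therefore $1,\ldots,g-2,g,2g-1$. For
$g\ge 4$ this is the generic even gap sequence of \cite[Theorem 2.1]{B}, here
realized on an explicit curve.
\end{rem}

\subsection{Separation of the marked points}

It remains to move the marked points apart, and the dimension formula shows
that this is possible.

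\begin{proof}[Proof of Theorem \ref{mainthm}(b)]
If $g=1$, then $D=0$ and any point of $\MM_{1,n}$ will do. Let $g\ge 2$. By
semicontinuity, the condition $h^0(D)=1$ defines an open substack
$W\subset\ZZ_{\bfm}$. It contains the point $(C,D,p,\ldots,p)$ given by
Proposition \ref{exampleprop}. So $W$ is nonempty, and it has dimension
$2g-2+d+n$ by Corollary \ref{smoothcor}.

For $i\ne j$, the locus $\{p_i=p_j\}$ in $\ZZ_{\bfm}$ is a copy of
$\ZZ_{\bfm'}$, where $\bfm'$ is obtained from $\bfm$ by replacing the two
entries $m_i,m_j$ with the single entry $m_i+m_j$. By the same corollary,
this locus has dimension $2g-2+d+(n-1)$. These finitely many loci therefore
do not cover $W$. Any point of $W$ outside them lies in $\Meff$ and has
$h^0(D)=1$.
\end{proof}

\end{document}
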